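\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathcal P}
\newcommand{\CD}{\mathcal D}
\newcommand{\ua}{\mathbf a}
\newcommand{\ub}{\mathbf b}
\newcommand{\uI}{\mathbf I}
\newcommand{\bzero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\inv}{^{-1}}
\newcommand{\type}[1]{^{[#1]}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\nnorm}[1]{\lvert\!|\!| #1|\!|\!\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\begin{document}

\title[Uniformity seminorms and nilsequences]{A short proof of the duality
between uniformity seminorms and nilsequences}
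\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Host and Kra defined uniformity seminorms on $\ell^\infty(\Z)$ and showed, by a
direct theorem and an inverse theorem, that these seminorms are in exact
duality with smooth nilsequences. We give shorter proofs of both theorems, with
the same sharp constants. The direct inequality comes from one conditional
expectation in a joining. The two properties of the dual norm that are needed
come from the constant rank theorem, applied to two projections of a single
orbit closure. As in the original proof, the inverse theorem starts from the
ergodic Structure Theorem. The return to the given sequence then takes only the
ergodic theorem and a commutator identity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Seminorms and nilsequences}

The norms of Gowers~\cite{G} on $\Z/N\Z$ and the seminorms of Host and
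Kra~\cite{HK1} on a measure preserving system both measure a function by
averaging it over parallelepipeds. In~\cite{HK2}, Host and Kra carried this
construction over to bounded sequences on $\Z$, and identified the
obstructions to uniformity as the following objects.

\begin{definition}
An \emph{$s$-step nilsystem} $(Y,\nu,S)$ consists of a quotient $Y=G/\Gamma$ of
an $s$-step nilpotent Lie group by a discrete cocompact subgroup, the
$G$-invariant probability measure $\nu$ on $Y$ (its \emph{Haar measure}), and a
translation $Sy=\tau y$ with $\tau\in G$. A \emph{smooth $s$-step nilsequence}
is a sequence $(\psi(S^ny_0)\colon n\in\Z)$, where $y_0\in Y$ and
$\psi\colon Y\to\C$ is smooth. Uniform limits of these are called
\emph{$s$-step nilsequences}.
\end{definition}

The main result of~\cite{HK2} has two halves. The Direct Theorem bounds the
correlation of a bounded sequence $\ua$ with a smooth nilsequence $\ub$ by the
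seminorm of $\ua$ times a dual norm of $\ub$. The Inverse Theorem says that, for
every $\ua$, some $\ub$ comes arbitrarily close to this bound. The purpose of
this article is to simplify the proofs of both.

\subsection{Earlier work}

The proof in~\cite{HK2} rests on a detailed study of parallelepipeds in a
nilmanifold. The commutator subgroups and the identity components of two groups
of cubes are determined, and an ergodicity criterion is applied to the space of
cubes and to each of its fibers. This yields uniform convergence of cubic
averages and smoothness of dual functions. The Direct Theorem is proved first
for dual functions, and then extended by a Hahn--Banach argument. The Inverse
Theorem uses all of this, together with an extension of the Correspondence
Principle built from a Gelfand spectrum and an Ellis semigroup.

The theory is also presented in the monograph~\cite{HK3}, and part of it was
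extended to several variables by Frantzikinakis and Host~\cite{FH}. Eisner and
Zorin-Kranich~\cite{EZ} found another route to estimates of direct type, by
vertical Fourier analysis and induction on the step. Their bound is uniform over
polynomial orbits, but it involves a Sobolev norm in place of the dual norm, and
so does not give the exact duality.

\subsection{The present proof}

There are three simplifications.

\subsubsection{}
The correlation of $\ua$ with $\ub$ is an integral over a joining, and
conditional expectation does not increase the seminorms. This already gives the
direct inequality with its sharp constant, and unique ergodicity is the only
property of nilsystems involved. Uniform convergence of cubic averages and the
description of the dual unit ball are not needed.

\subsubsection{}
We never identify the space of cubes. It is an orbit closure in a nilmanifold
and so is homogeneous under \emph{some} Lie group, which forces its coordinate
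projections to have constant rank. The projection to one vertex is then a
submersion, and thus dual functions are smooth. The projection that forgets one
vertex is an embedding, and thus smooth functions have finite dual norm. No
ergodicity has to be checked, either on this space or on its fibers.

\subsubsection{}
In the Inverse Theorem we transfer only one correlation from the system to the
sequence. This requires no auxiliary extension, no enveloping semigroup, and no
decomposition of the sequence.

\medskip
Several ideas are borrowed. Passing to a joining is standard in orthogonality
problems (see, for example,~\cite{KKLR}), and the contraction property of
conditional expectation is well known. Homogeneity of joinings of nilsystems is
used for a different purpose in~\cite{VJ}. The choice of a dual function as the
extremal function and the series expansion in Proposition~\ref{prop:finite} come
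from~\cite{HK2}, the latter going back to Green and Tao~\cite{GT}.
Lemma~\ref{lem:start} is a special case of a theorem of Ellis on distal
systems~\cite{E}, and its relevance was recognized
in~\cite[Proposition~6.1]{HK2}. The appendix is a condensed form of a standard
argument (\cite{HK1}, \cite[Appendix~E]{GT}).

No result of~\cite{HK2} is assumed. Apart from textbook material, we use only
the four theorems stated in Section~\ref{sec:tools}, all of which
predate~\cite{HK2} and belong to its background as well. The deep one is the
Structure Theorem of~\cite{HK1}, which we quote, as~\cite{HK2} does, and do not
claim to simplify. It concerns functions defined almost everywhere, and says
nothing about a prescribed orbit or about the dual norm.

\subsection{Organization of the paper}

Section~\ref{sec:summary} contains the statements and Section~\ref{sec:tools}
the background. The dual norm is studied in Section~\ref{sec:duality}, with one
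algebraic lemma postponed to Appendix~\ref{ap:cubes}. The Direct Theorem is
proved in Section~\ref{sec:direct} and the Inverse Theorem in
Section~\ref{sec:inverse}. Section~\ref{sec:application} recovers the
Wiener--Wintner theorem for nilsequences.

\section{Summary of the results}
\label{sec:summary}

\begin{notation}
Throughout, $k\geq 2$ is an integer and $V=\{0,1\}^k$, with
$\bzero=(0,\dots,0)$ and $\one=(1,\dots,1)$. For $\epsilon\in V$ and
$h\in\Z^k$, put $|\epsilon|=\sum_i\epsilon_i$ and
$\epsilon\cdot h=\sum_i\epsilon_ih_i$. The letter $C$ stands for complex
conjugation. The average over a finite set $A$ is written $\E_{n\in A}$, and
$[N]=\{0,\dots,N-1\}$. By $\uI=(I_j\colon j\geq1)$ we always mean a sequence of
intervals of $\Z$ with $|I_j|\to\infty$.
\end{notation}

\subsection{The seminorms and the dual norm}

\begin{definition}
A bounded sequence $\ua=(a_n\colon n\in\Z)$ has \emph{property $\CP(k)$ on
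$\uI$} if
$$
c_h=\lim_{j\to\infty}\E_{n\in I_j}\prod_{\epsilon\in V}
C^{|\epsilon|}a_{n+\epsilon\cdot h}
$$
exists for each $h\in\Z^k$. In this case we set
$$
\norm\ua_{\uI,k}=\Bigl(\lim_{H\to\infty}\E_{h\in[H]^k}\,c_h\Bigr)^{1/2^k}.
$$
The \emph{uniformity seminorm} $\norm\ua_{U(k)}$ is the supremum of
$\norm\ua_{\uI,k}$ over all such $\uI$.
\end{definition}

That the limit in $H$ exists and is non-negative is checked in
Section~\ref{subsec:correspondence}. The corresponding seminorm of a function
$f$ on a measure preserving system is written $\nnorm f_k$ and is recalled in
Section~\ref{subsec:seminorms}.

\begin{definition}
Let $\psi$ be a smooth function on an ergodic $(k-1)$-step nilsystem
$(Y,\nu,S)$. Its \emph{dual norm} $\nnorm\psi_k^*$ is the least constant such
that
\begin{equation}
\label{eq:dual}
\Bigl|\int\phi\,\psi\,d\nu\Bigr|\leq\nnorm\phi_k\,\nnorm\psi_k^*
\quad\text{for all continuous }\phi\colon Y\to\C .
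\end{equation}
If $b_n=\psi(S^ny_0)$ for all $n$, we put $\nnorm\ub_k^*=\nnorm\psi_k^*$.
\end{definition}

Every smooth $(k-1)$-step nilsequence can be written in this way with an ergodic
nilsystem, by Theorem~\ref{th:orbit}. We prove that the constant is finite
(Proposition~\ref{prop:finite}) and that it depends only on $\ub$
(Section~\ref{subsec:independent}).

\subsection{Main results}

The following are Theorems~2.13 and~2.16 of~\cite{HK2}.

\begin{theorem}[Direct Theorem]
\label{th:direct}
If the bounded sequence $\ua$ has property $\CP(k)$ on $\uI$ and $\ub$ is a
smooth $(k-1)$-step nilsequence, then
$$
\limsup_{j\to\infty}\bigl|\E_{n\in I_j}a_nb_n\bigr|
\leq\norm\ua_{\uI,k}\,\nnorm\ub_k^* .
$$
\end{theorem}

\begin{theorem}[Inverse Theorem]
\label{th:inverse}
Given a bounded sequence $\ua$ and $\delta>0$, one can find a smooth
$(k-1)$-step nilsequence $\ub$ with $\nnorm\ub_k^*=1$ and
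$$
\lim_{N\to\infty}\,\sup_{M\in\Z}\,\bigl|\E_{n\in[N]}a_{M+n}b_{M+n}\bigr|
\geq\norm\ua_{U(k)}-\delta .
$$
\end{theorem}

The limit in $N$ exists by subadditivity. It is attained along some sequence of
intervals, and $\ua$ has property $\CP(k)$ on a subsequence of these. The two
theorems therefore combine into one identity.

\begin{corollary}
For every bounded sequence $\ua$,
$$
\norm\ua_{U(k)}=\sup_{\ub}\,\lim_{N\to\infty}\,\sup_{M\in\Z}\,
\bigl|\E_{n\in[N]}a_{M+n}b_{M+n}\bigr| ,
$$
where $\ub$ ranges over the smooth $(k-1)$-step nilsequences of dual norm $1$.
\end{corollary}

\section{Some tools}
\label{sec:tools}

\subsection{The ergodic seminorms}
\label{subsec:seminorms}

A \emph{system} $(X,\mu,T)$ is an invertible measure preserving transformation
of a standard probability space. For bounded functions $f_\epsilon$ and $f$ on
$X$, set
\begin{gather*}
\Lambda_\mu(f_\epsilon\colon\epsilon\in V)=\lim_{H\to\infty}\E_{h\in[H]^k}
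\int\prod_{\epsilon\in V}f_\epsilon(T^{\epsilon\cdot h}x)\,d\mu(x),\\
\nnorm f_k=\nnorm f_{\mu,k}
=\Lambda_\mu(C^{|\epsilon|}f\colon\epsilon\in V)^{1/2^k}.
\end{gather*}

\begin{theorem}[{\cite[Sections 3 and 13]{HK1}; see also \cite[Chapter 8]{HK3}}]
In an ergodic system these limits exist,
$\Lambda_\mu(C^{|\epsilon|}f\colon\epsilon\in V)\geq0$, the map
$\nnorm\cdot_k$ is a seminorm on $L^\infty(\mu)$, and
\begin{equation}
\label{eq:CSG}
\bigl|\Lambda_\mu(f_\epsilon\colon\epsilon\in V)\bigr|
\leq\prod_{\epsilon\in V}\nnorm{f_\epsilon}_k .
\end{equation}
\end{theorem}

For a general system with ergodic decomposition $\mu=\int\mu_\omega\,dP(\omega)$,
dominated convergence shows that $\Lambda_\mu$ exists and equals
$\int\Lambda_{\mu_\omega}\,dP(\omega)$. Hence
\begin{equation}
\label{eq:components}
\nnorm f_{\mu,k}^{2^k}=\int\nnorm f_{\mu_\omega,k}^{2^k}\,dP(\omega),
\end{equation}
and~\eqref{eq:CSG} remains true by H\"older's inequality.

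It is clear from the definition that $\nnorm f_k$ is unchanged when $f$ is
conjugated or composed with a factor map, and that
$\nnorm f_k\leq\norm f_{L^{2^k}(\mu)}$. The last bound shows that~\eqref{eq:dual}
extends by density to all $\phi\in L^\infty(\nu)$.

\subsection{The Structure Theorem}

\begin{theorem}[{\cite[Lemma 4.3 and Theorem 10.1]{HK1}}]
Every ergodic system $(X,\mu,T)$ has a factor $Z$ which is an inverse limit of
ergodic $(k-1)$-step nilsystems and satisfies $\nnorm{f-\E(f\mid Z)}_k=0$ for
all $f\in L^\infty(\mu)$.
\end{theorem}

The smooth functions on these nilsystems are dense in $L^{2^k}(Z)$, and so:

\begin{corollary}
\label{cor:structure}
If $(X,\mu,T)$ is ergodic, $f\in L^\infty(\mu)$ and $\eta>0$, then there are an
ergodic $(k-1)$-step nilsystem $(Y,\nu,S)$, a measurable factor map
$\pi\colon X\to Y$, and a smooth function $g$ on $Y$ with
$\nnorm{f-g\circ\pi}_k<\eta$.
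\end{corollary}

\subsection{Nilsystems}

\begin{theorem}[{\cite{L1,L2}; see also \cite[Chapter 11]{HK3}}]
\label{th:orbit}
Let $y$ be a point of a nilmanifold $G/\Gamma$ and let $\tau_1,\dots,\tau_d$ be
commuting elements of $G$. The closure of the orbit of $y$ under the group that
they generate has the form $Ly$, where $L$ is a closed subgroup of $G$
containing them. It is a compact submanifold and a nilmanifold for $L$, and its
Haar measure is the only probability measure on it invariant under
$\tau_1,\dots,\tau_d$. In particular, an ergodic nilsystem is minimal and
uniquely ergodic.
\end{theorem}

In an ergodic nilsystem, the open subgroup generated by $\tau$ and the identity
component of $G$ acts transitively, and as usual we replace $G$ by this
subgroup. We write $e\in G/\Gamma$ for the coset $\Gamma$, and put
$[u,v]=uvu\inv v\inv$, $G_0=G_1=G$, and $G_{i+1}=[G,G_i]$ for $i\geq1$. These
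subgroups are normal and $[G_i,G_j]\subset G_{i+j}$. If $G$ is $(k-1)$-step
nilpotent, then $G_k=\{1\}$.

\begin{theorem}[{\cite{M}; for disconnected groups, \cite{L1} or
\cite[Chapter 10]{HK3}}]
\label{th:malcev}
For each $i$ there is a compact set $K_i\subset G_i$ with
$G_i=K_i\,(G_i\cap\Gamma)$.
\end{theorem}

Thus $G_ie$ is compact, and by normality so is every orbit $G_iy$.

\subsection{The correspondence principle}
\label{subsec:correspondence}

We use the principle of Furstenberg~\cite{F} in its plainest form. Let $\ua$ be
a bounded sequence, let $T$ be the shift on $\C^\Z$, and let $X$ be the closure
of $\{T^n\ua\colon n\in\Z\}$ in the product topology. Then $X$ is compact and
metrizable, and the zeroth coordinate is a continuous function $f$ on $X$ with
$f(T^n\ua)=a_n$.

Suppose that $\ua$ has property $\CP(k)$ on $\uI$, and let $\mu$ be any weak
limit point of the measures $\E_{n\in I_j}\delta_{T^n\ua}$. Then $\mu$ is
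invariant and
$c_h=\int\prod_\epsilon C^{|\epsilon|}f\circ T^{\epsilon\cdot h}\,d\mu$ for
every $h$. So $\norm\ua_{\uI,k}$ is well defined, and
\begin{equation}
\label{eq:correspondence}
\norm\ua_{\uI,k}=\nnorm f_{\mu,k}.
\end{equation}

\section{Two projections and the dual norm}
\label{sec:duality}

In this section $(Y=G/\Gamma,\nu,S)$ is an ergodic $(k-1)$-step nilsystem.

\subsection{The manifold of cubes}

Let $\Z\times\Z^k$ act on the nilmanifold $Y\type k=G^V/\Gamma^V$, the element
$(n,h)$ acting as the translation by
$(\tau^{n+\epsilon\cdot h}\colon\epsilon\in V)$. Let $Y_k$ be the closed orbit of
$o=(e,\dots,e)$. By Theorem~\ref{th:orbit}, $Y_k$ is a compact submanifold on
which some closed subgroup $L$ of $G^V$ acts transitively, and its Haar measure
$m$ is its only probability measure invariant under $\Z\times\Z^k$.

Consider the average over $h\in[H]^k$ of the images of $\nu$ under the maps
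$y\mapsto(S^{\epsilon\cdot h}y\colon\epsilon\in V)$. This measure is carried by
$Y_k$, because the orbit of $e$ is dense in $Y$. It is fixed by the first
generator of $\Z\times\Z^k$, and each of the other generators moves it by at
most $2/H$ in total variation. Hence it converges weakly to $m$ as $H\to\infty$.
In other words, for continuous functions $g_\epsilon$ on $Y$,
\begin{equation}
\label{eq:cubes}
\Lambda_\nu(g_\epsilon\colon\epsilon\in V)
=\int_{Y_k}\prod_{\epsilon\in V}g_\epsilon(z_\epsilon)\,dm(z).
\end{equation}
In particular, every marginal of $m$ equals $\nu$.

\begin{lemma}
\label{lem:rank}
The map $p\colon z\mapsto z_\bzero$ is a submersion of $Y_k$ onto $Y$. The map
$p'\colon z\mapsto(z_\epsilon\colon\epsilon\neq\one)$ is an embedding of $Y_k$
in $Y^{2^k-1}$.
\end{lemma}

\begin{proof}
Both maps are smooth and commute with the coordinatewise actions of $L$. As $L$
is transitive on $Y_k$, both have constant rank. A map of constant rank is a
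submersion if it is onto, and an immersion if it is one to one
\cite[Theorems~4.14 and~7.25]{Lee}. Now $p$ is onto because $Y_k$ contains the
diagonal, and $p'$ is one to one by Lemma~\ref{lem:corner}. Since $Y_k$ is
compact, $p'$ is an embedding.
\end{proof}

\subsection{The embedding}

\begin{proposition}
\label{prop:finite}
Every smooth function $\psi$ on $Y$ has finite dual norm.
\end{proposition}

\begin{proof}
Embed the compact manifold $Y$ in a torus $\T^d$. Through $p'$, we view $Y_k$ as
a compact submanifold of $(\T^d)^{2^k-1}$. The function $z\mapsto\psi(z_\one)$
extends to a smooth function on this torus, whose Fourier series converges
absolutely. Thus
$$
\psi(z_\one)=\sum_j\alpha_j\prod_{\epsilon\neq\one}\chi_{j,\epsilon}(z_\epsilon)
\quad\text{for all }z\in Y_k,
$$
where $\sum_j|\alpha_j|<\infty$ and the $\chi_{j,\epsilon}$ are continuous
functions of modulus $1$ on $Y$. Given a continuous function $\phi$, multiply by
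$\phi(z_\one)$ and integrate with respect to $m$. By~\eqref{eq:cubes}
and~\eqref{eq:CSG}, we get
$|\int\phi\,\psi\,d\nu|\leq\nnorm\phi_k\sum_j|\alpha_j|$.
\end{proof}

\subsection{The submersion}

\begin{proposition}
\label{prop:norming}
If $g$ is a smooth function on $Y$ with $\nnorm g_k>0$, then there is a smooth
function $\psi$ on $Y$ with $\nnorm\psi_k^*=1$ and
$\int g\,\psi\,d\nu=\nnorm g_k$.
\end{proposition}

\begin{proof}
A submersion between compact manifolds sends a measure with smooth density to a
measure with smooth density. Indeed, a partition of unity reduces this to the
case of a coordinate projection, where one integrates a compactly supported
smooth function in some of its variables. The Haar measures $m$ and $\nu$ have
smooth positive densities. Therefore the image under $p$ of the complex measure
$\prod_{\epsilon\neq\bzero}C^{|\epsilon|}g(z_\epsilon)\,dm(z)$ has the form
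$\CD g\,d\nu$ for a smooth function $\CD g$, the \emph{dual function} of $g$.
This means that
$$
\int\phi\,\CD g\,d\nu=\int\phi(z_\bzero)\prod_{\epsilon\neq\bzero}
C^{|\epsilon|}g(z_\epsilon)\,dm(z)
$$
for every continuous $\phi$. By~\eqref{eq:cubes} and~\eqref{eq:CSG}, this
integral has modulus at most $\nnorm\phi_k\nnorm g_k^{2^k-1}$, and for $\phi=g$
it equals $\nnorm g_k^{2^k}$. Take $\psi=\CD g/\nnorm g_k^{2^k-1}$.
\end{proof}

\section{Joinings and the direct theorem}
\label{sec:direct}

\subsection{The dual inequality in an extension}

\begin{lemma}
\label{lem:extension}
Let $\pi$ be a factor map from a system $(W,\lambda,R)$, not necessarily
ergodic, to an ergodic $(k-1)$-step nilsystem $(Y,\nu,S)$. For every
$F\in L^\infty(\lambda)$ and every smooth function $\psi$ on $Y$,
$$
\Bigl|\int F\cdot\psi\circ\pi\,d\lambda\Bigr|
\leq\nnorm F_{\lambda,k}\,\nnorm\psi_k^* .
$$
\end{lemma}

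\begin{proof}
Let $\phi=\E(F\mid Y)\in L^\infty(\nu)$. The integral equals
$\int\phi\,\psi\,d\nu$, so by~\eqref{eq:dual} it suffices to show that
$\nnorm\phi_k\leq\nnorm F_k$. For every $h\in\Z^k$, the definition of
conditional expectation gives
$$
\int\prod_{\epsilon\in V}C^{|\epsilon|}\phi\circ S^{\epsilon\cdot h}\,d\nu
=\int F\cdot\prod_{\epsilon\neq\bzero}
C^{|\epsilon|}\phi\circ\pi\circ R^{\epsilon\cdot h}\,d\lambda .
$$
Averaging over $h$ and applying~\eqref{eq:CSG}, we obtain
$\nnorm\phi_k^{2^k}\leq\nnorm F_k\,\nnorm\phi_k^{2^k-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:direct}}

Write $b_n=\psi(S^ny_0)$, with $\psi$ smooth on an ergodic $(k-1)$-step
nilsystem $(Y,\nu,S)$. Let $X$, $T$ and $f$ be as in
Section~\ref{subsec:correspondence}. Pass to a subsequence of $\uI$ along which
the upper limit in the statement is a limit, and along which the measures
$\E_{n\in I_j}\delta_{(T^n\ua,S^ny_0)}$ converge weakly to a measure $\lambda$
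on $X\times Y$. Then $\lambda$ is invariant under $T\times S$. Its first
marginal $\mu$ satisfies~\eqref{eq:correspondence}, and its second marginal is
$\nu$ by unique ergodicity. Lemma~\ref{lem:extension}, applied to the projection
$X\times Y\to Y$ and to $F(x,y)=f(x)$, gives
$$
\lim_{j\to\infty}\bigl|\E_{n\in I_j}a_nb_n\bigr|
=\Bigl|\int f(x)\psi(y)\,d\lambda(x,y)\Bigr|
\leq\nnorm f_{\mu,k}\,\nnorm\psi_k^*=\norm\ua_{\uI,k}\,\nnorm\psi_k^* ,
$$
as required.\qed

\subsection{The dual norm of a sequence}
\label{subsec:independent}

As in~\cite{HK2}, this inequality shows that $\nnorm\ub_k^*$ is well defined.
Suppose that $\ub$ is represented by $\psi$ as above, and also by a smooth
function $\psi'$ on another ergodic $(k-1)$-step nilsystem. For $\phi$
continuous on $Y$, let $a_n=\phi(S^ny_0)$. By unique ergodicity, for any $\uI$
this sequence has property $\CP(k)$ with $\norm\ua_{\uI,k}=\nnorm\phi_k$, and
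the averages of $a_nb_n$ tend to $\int\phi\,\psi\,d\nu$. The inequality for the
second representation reads
$|\int\phi\,\psi\,d\nu|\leq\nnorm\phi_k\nnorm{\psi'}_k^*$. So
$\nnorm\psi_k^*\leq\nnorm{\psi'}_k^*$, and equality follows by symmetry.

\section{The starting point and the inverse theorem}
\label{sec:inverse}

\subsection{Choosing the starting point}

The times at which the orbit of $\ua$ approaches a given point of $X$ are not
ours to choose. The next lemma provides an orbit in the nilsystem that
approaches a prescribed target at some of those same times.

\begin{lemma}
\label{lem:start}
Let $(Y,\nu,S)$ be an ergodic $(k-1)$-step nilsystem, $y_1\in Y$, and $(n_j)$ a
sequence of integers. There is a point $y_0\in Y$ such that $S^{n_j}y_0\to y_1$
along a subsequence.
\end{lemma}

\begin{proof}
Put $t_j=\tau^{n_j}$. We show by induction on $i\geq1$ that, for some $y\in Y$,
the sequence $(t_jy)$ has a limit point in $G_iy_1$. The case $i=1$ holds by
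compactness, and the case $i=k$ is the lemma.

Suppose that $t_jy\to uy_1$ along a subsequence, with $u\in G_i$. Along this
subsequence we can write $u\inv t_jy=w_jy_1$ with $w_j\to1$ in $G$. Then
$$
t_j(u\inv y)=[t_j,u\inv]\,u\inv t_jy\ \in\ G_{i+1}w_jy_1=w_jG_{i+1}y_1 .
$$
The set $G_{i+1}y_1$ is compact and $w_j\to1$, so this set contains a limit
point of the sequence $(t_j(u\inv y))$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:inverse}}

Put $A=\norm\ua_{U(k)}$. If $A\leq\delta$, take for $\ub$ the constant sequence
$1$, defined on the one point nilsystem. Assume now that $A>\delta$, and let
$X$, $T$ and $f$ be as in Section~\ref{subsec:correspondence}.

\subsubsection{A correlation in the system}
By~\eqref{eq:correspondence} and~\eqref{eq:components}, some ergodic measure
$\mu$ on $X$ satisfies $\nnorm f_{\mu,k}>A-\delta/3$. Take $(Y,\nu,S)$, $\pi$
and $g$ from Corollary~\ref{cor:structure} with $\eta=\delta/3$, so that
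$\nnorm g_k>A-2\delta/3>0$. Let $\psi$ be the smooth function of dual norm $1$
given by Proposition~\ref{prop:norming}. Applying Lemma~\ref{lem:extension} to
$f-g\circ\pi$, we find
\begin{equation}
\label{eq:large}
\Bigl|\int f\cdot\psi\circ\pi\,d\mu\Bigr|
\geq\int g\,\psi\,d\nu-\nnorm{f-g\circ\pi}_k>A-\delta .
\end{equation}

\subsubsection{The same correlation in the sequence}
For $\mu$-almost every $x$ we have $\pi(T^nx)=S^n\pi(x)$ for all $n$. By the
pointwise ergodic theorem for the function $f\cdot\psi\circ\pi$, we can thus fix
$x_1\in X$ and $y_1=\pi(x_1)$ such that
$$
\beta_N:=\E_{n\in[N]}f(T^nx_1)\,\psi(S^ny_1)\longrightarrow
\int f\cdot\psi\circ\pi\,d\mu .
$$
By the definition of $X$, there are integers $n_j$ with $T^{n_j}\ua\to x_1$. By
Lemma~\ref{lem:start}, after passing to a subsequence we also have
$S^{n_j}y_0\to y_1$ for some $y_0\in Y$. Set $b_n=\psi(S^ny_0)$. This is a
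smooth $(k-1)$-step nilsequence with $\nnorm\ub_k^*=1$. For each fixed $N$,
continuity gives
$$
\sup_{M\in\Z}\,\bigl|\E_{n\in[N]}a_{M+n}b_{M+n}\bigr|
\geq\lim_{j\to\infty}\bigl|\E_{n\in[N]}a_{n_j+n}b_{n_j+n}\bigr|=|\beta_N| .
$$
Letting $N\to\infty$ and using~\eqref{eq:large} completes the proof.\qed

\section{An application in ergodic theory}
\label{sec:application}

For completeness we include the best known consequence of the Direct Theorem.
The deduction is that of~\cite[Theorem~2.22]{HK2}.

\begin{corollary}
Let $f$ be a bounded measurable function on an ergodic system $(X,\mu,T)$. For
$x$ outside a single null set, the averages $\E_{n\in[N]}f(T^nx)\,b_n$ converge
for all nilsequences $\ub$.
\end{corollary}

\begin{proof}
For each $k\geq2$ and each integer $r\geq1$, apply
Corollary~\ref{cor:structure} with $\eta=1/r$. By the ergodic theorem, for
almost every $x$ and for all $k$ and $r$, the sequence
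$f(T^nx)-g(S^n\pi(x))$ has property $\CP(k)$ on $\uI=([N]\colon N\geq1)$, and
its seminorm $\norm\cdot_{\uI,k}$ is less than $1/r$. Fix such an $x$ and a
smooth $(k-1)$-step nilsequence $\ub$. The averages of $g(S^n\pi(x))\,b_n$
converge, by Theorem~\ref{th:orbit} applied to a product of two nilsystems. By
Theorem~\ref{th:direct}, the limit points of the averages of $f(T^nx)\,b_n$
therefore lie in a disc of radius $\nnorm\ub_k^*/r$. As $r$ is arbitrary, these
averages converge. Uniform approximation gives the result for all nilsequences.
\end{proof}

\appendix

\section{The last vertex of a parallelepiped}
\label{ap:cubes}

We keep the notation of Section~\ref{sec:duality}. The only input here is
Theorem~\ref{th:malcev}.

\begin{lemma}
\label{lem:corner}
Two points of $Y_k$ that agree at every vertex other than $\one$ are equal.
\end{lemma}

\begin{proof}
Read the vertices as the binary expansions of the integers $0,\dots,r$, where
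$r=2^k-1$ corresponds to $\one$. Thus $|i|$ is the number of ones in $i$. Let
$i\vee j$ be the digitwise maximum of $i$ and $j$, and note that
$i\vee j\geq\max(i,j)$ and $|i\vee j|\leq|i|+|j|$. For $u\in G$, let
$u^{(i)}\in G^V$ have coordinate $u$ at each vertex $j$ with $i\vee j=j$, and
coordinate $1$ elsewhere. Define the subgroups
$$
A_i=\{u^{(i)}\colon u\in G_{|i|}\},\qquad
Q_i=\langle A_i,\dots,A_r\rangle,\qquad Q=Q_0 .
$$
The group $Q_r$ is trivial, since $G_k$ is. From
$[u^{(i)},v^{(j)}]=[u,v]^{(i\vee j)}$ we get $[A_i,A_j]\subset A_{i\vee j}$.
Hence each $Q_i$ is normal in $Q$, and $Q_i=A_iQ_{i+1}$ for $i<r$. If
$u\in\Gamma$, then $u^{(i)}$ fixes $o$, and so by normality
\begin{equation}
\label{eq:absorb}
u^{(i)}Q_{i+1}o=Q_{i+1}o\quad\text{for all }u\in G_{|i|}\cap\Gamma .
\end{equation}

By Theorem~\ref{th:malcev} and~\eqref{eq:absorb}, we have
$Q_io=\{u^{(i)}\colon u\in K_{|i|}\}\,Q_{i+1}o$. Downward induction on $i$ shows
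that $Qo$ is compact. The generators of the action of $\Z\times\Z^k$ are the
elements $\tau^{(i)}$ with $|i|\leq1$, and these belong to $Q$. Therefore
$Y_k\subset Qo$.

Translating by an element of $Q$, we are reduced to showing that a point
$z\in Qo$ with $z_i=e$ for all $i<r$ equals $o$. Suppose that $z\in Q_io$ with
$i<r$, and write $z=u^{(i)}qo$ with $u\in G_{|i|}$ and $q\in Q_{i+1}$. Every
generator of $Q_{i+1}$ has coordinate $1$ at the vertex $i$, so $e=z_i=ue$ and
$u\in\Gamma$. By~\eqref{eq:absorb}, $z\in Q_{i+1}o$. By induction,
$z\in Q_ro=\{o\}$.
\end{proof}

\end{document}
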